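\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\calH}{\mathcal H}
\newcommand{\calL}{\mathcal L}
\newcommand{\calM}{\mathcal M}
\newcommand{\calS}{\mathcal S}
\newcommand{\frakB}{\mathfrak B}
\newcommand{\gperp}{{[\perp]}}
\newcommand{\product}{[\cdot\,,\cdot]}
\newcommand{\la}{\lambda}
\newcommand{\veps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sap}{\sigma_{ap}}
\newcommand{\spos}{\sigma_{+}}
\newcommand{\spp}{\sigma_{++}}

\begin{document}

\begin{center}
{\LARGE\bf Bounded orbits and the local spectral function\\[2mm]
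of a normal operator in a Krein space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.5cm}\hrule\vspace{.3cm}
\noindent{\bf Abstract}

\vspace{.2cm}\noindent
We give a short proof of Philipp's theorem that a bounded normal operator in a Krein space admits a local spectral function on every Borel set of two-sided positive type. The proof rests on a maximum principle for the norms $\|A^kx\|$, where $A$ is selfadjoint. It uses no resolvent estimates and does not presuppose the selfadjoint case of the theorem. We also reprove Philipp's result on spectral sets of positive type and show that a spectral point of positive type need not be of two-sided positive type.

\vspace{.3cm}\hrule

\section{Introduction}

In 1997 H.\ Langer, A.\ Markus and V.\ Matsaev showed in \cite{lmm} that a bounded selfadjoint operator in a Krein space has a local spectral function on each interval of positive type. The usual proof has three parts (see also \cite[Theorem 2.7]{adp}). One establishes a first order bound for the resolvent near the interval, obtains a maximal spectral subspace from the theory of Lyubich and Matsaev \cite{lm}, and shows by a separate argument that this subspace is uniformly positive.

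Normal operators $N$ were treated in \cite{pst} under global conditions on the real and imaginary parts of $N$. In \cite{p} F.\ Philipp removed these conditions and proved that a local spectral function exists on every Borel set of \emph{two-sided} positive type. His proof, the only one known to us, applies the theorem from \cite{lmm} to the selfadjoint operators
$$
A(\la):=(N^+-\ol\la)(N-\la),
$$
with estimates which are uniform in $\la$. From this it constructs spectral subspaces for small disks and their finite unions, and it derives the remaining properties by approximating these unions from outside.

In the present paper we prove Philipp's theorem (Theorem \ref{t:main}) in full generality and without using any result from \cite{lmm,lm,p,pst}. Suppose that zero is of positive type for a selfadjoint operator $A$. After scaling $A$, a few lines give a constant $c$, independent of $n$ and $x$, such that
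$$
\max_{0\le k\le n}\|A^kx\|\le c\max\{\|x\|,\|A^nx\|\}.
$$
The vectors with bounded $A$-orbit form a closed uniformly positive subspace, and the inequality shows that $A$ is invertible on its orthogonal companion. Finitely many such subspaces then split $N$ into a normal operator in a Hilbert space and an operator without spectrum in a prescribed closed set of two-sided positive type. All properties of the local spectral function can be read off from this splitting. Besides basic functional analysis we need only the spectral theorem in Hilbert space and Fuglede's theorem.

Several ingredients are borrowed. The passage to $A(\la)$ is Philipp's idea. Adding commuting projections, defining the spectral function through a Hilbert space part, and using Rosenblum's Corollary are common to \cite{p} and \cite{pst}. In Hilbert spaces, the description of spectral subspaces by the growth of orbits is classical, see \cite{ls,le}. The identity $[A^kx,A^kx]=[x,A^{2k}x]$ is a standard device and is combined with positive type in \cite[Section 3]{pst}. Finally, the auxiliary vectors $y_n$ in the proof of Lemma \ref{l:sa} are a variant of the extremal vectors of Ansari and Enflo \cite{ae}. Our contribution is the maximum principle and the way it produces the splitting.

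Section \ref{s:type} contains the definitions and two short lemmas, and the main theorem is proved in section \ref{s:lsf}. Section \ref{s:sets} is a supplement. There we reprove the second main result of \cite{p} and answer in the negative the question, posed in \cite{p}, whether positive type and two-sided positive type always coincide.

\section{Spectral points of positive and two-sided positive type}\label{s:type}

Let $(\calH,\product)$ be a Krein space and $L(\calH)$ the algebra of its bounded operators. We fix a fundamental symmetry $J$. Thus $\calH$ is a Hilbert space with an inner product $(\cdot\,,\cdot)$ and norm $\|\cdot\|$ such that
$$
[x,y]=(Jx,y),\qquad J=J^*=J^{-1}.
$$
In particular, $|[x,y]|\le\|x\|\,\|y\|$. The adjoint of $T\in L(\calH)$ with respect to $\product$ is $T^+=JT^*J$. The words \emph{selfadjoint} and \emph{normal} refer to $\product$, and $N\in L(\calH)$ always denotes a normal operator, $NN^+=N^+N$.

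A closed subspace $\calL$ is \emph{uniformly positive} if $[x,x]\ge\delta\|x\|^2$ on $\calL$ for some $\delta>0$. Then $(\calL,\product)$ is a Hilbert space, and by the Riesz representation theorem $\calH$ is the direct sum of $\calL$ and its orthogonal companion $\calL^\gperp=\{x:[x,\calL]=0\}$. The corresponding projection onto $\calL$ is bounded and selfadjoint. It commutes with $B\in L(\calH)$ if $\calL$ is invariant under $B$ and $B^+$.

An \emph{approximate eigensequence} for $T-\la$ is a sequence of unit vectors $x_n$ with $(T-\la)x_n\to0$. We write $\la\in\sap(T)$ if there is one. The next two definitions are those of \cite{p}.

\begin{defn}
Let $T\in L(\calH)$. We denote by $\spos(T)$ the set of all $\la\in\sap(T)$ such that $\liminf_n\,[x_n,x_n]>0$ for every approximate eigensequence $(x_n)$ for $T-\la$, and we put
$$
\spp(N):=\{\la\in\spos(N):\ol\la\in\spos(N^+)\}.
$$
A set $\Delta\subset\C$ is of \emph{positive type} with respect to $T$ if $\Delta\cap\sap(T)\subset\spos(T)$. It is of \emph{two-sided positive type} with respect to $N$ if $\Delta\cap\sigma(N)\subset\spp(N)$.
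\end{defn}

\begin{defn}
For a Borel set $\calS\subset\C$ let $\frakB(\calS)$ consist of the Borel sets $\Delta$ with $\ol\Delta\subset\calS$. A \emph{local spectral function of positive type} for $N$ on $\calS$ assigns to each $\Delta\in\frakB(\calS)$ a bounded projection $E(\Delta)$ in such a way that:
\begin{itemize}
\item[(S1)] $E(\Delta_1\cap\Delta_2)=E(\Delta_1)E(\Delta_2)$.
\item[(S2)] $E(\bigcup_k\Delta_k)=\sum_kE(\Delta_k)$ strongly, for every sequence of pairwise disjoint sets $\Delta_k\in\frakB(\calS)$ with union in $\frakB(\calS)$.
\item[(S3)] $E(\Delta)$ commutes with every $B\in L(\calH)$ which commutes with $N$.
\item[(S4)] $\sigma(N|E(\Delta)\calH)\subset\ol{\sigma(N)\cap\Delta}$.
\item[(S5)] $\sigma(N|(I-E(\Delta))\calH)\subset\ol{\sigma(N)\setminus\Delta}$.
\item[(S6)] $E(\Delta)\calH$ is uniformly positive.
\end{itemize}
The \emph{maximal spectral subspace} of $N$ for a compact set $\Delta$, if it exists, is the closed $N$-invariant subspace $\calM$ with $\sigma(N|\calM)\subset\Delta$ which contains all other such subspaces.
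\end{defn}

We begin with a standard reformulation of positive type.

\begin{lem}\label{l:eps}
The set $\{0\}$ is of positive type with respect to $T\in L(\calH)$ if and only if there is $\veps\in(0,1)$ such that for all $x\in\calH$
\begin{equation}\label{e:eps}
\|Tx\|\le\veps\|x\|\quad\Longrightarrow\quad[x,x]\ge\veps\|x\|^2.
\end{equation}
\end{lem}

\begin{proof}
If \eqref{e:eps} fails for each $\veps=1/n$, there are unit vectors $x_n$ with $Tx_n\to0$ and $[x_n,x_n]<1/n$. Then $0\in\sap(T)\setminus\spos(T)$. The other direction is clear.
\end{proof}

The following lemma is one half of \cite[Lemma 2.16]{p}.

\begin{lem}\label{l:A}
If $\la\in\spp(N)$, then $\{0\}$ is of positive type with respect to the selfadjoint operator $A(\la)=(N^+-\ol\la)(N-\la)$.
\end{lem}

\begin{proof}
Put $T:=N-\la$ and choose $\veps\in(0,1)$ so small that \eqref{e:eps} holds for both $T$ and $T^+$. Let $\|x\|=1$ and $\|T^+Tx\|\le\veps^3$. If $\|Tx\|>\veps$, then \eqref{e:eps} for $T^+$ applies to the vector $Tx$ and gives the contradiction
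$$
\veps^3<\veps\|Tx\|^2\le[Tx,Tx]=[T^+Tx,x]\le\veps^3.
$$
Hence $\|Tx\|\le\veps$, and therefore $[x,x]\ge\veps$.
\end{proof}

\section{The local spectral function}\label{s:lsf}

This section is devoted to the following result, which is \cite[Theorem 3.1]{p}.

\begin{thm}\label{t:main}
If the Borel set $\calS\subset\C$ is of two-sided positive type with respect to $N$, then there is a local spectral function $E$ of positive type for $N$ on $\calS$. For every compact $\Delta\subset\calS$ the range of $E(\Delta)$ is the maximal spectral subspace of $N$ for $\Delta$.
\end{thm}

We prepare the proof by two splitting lemmas. The first one contains the main idea.

\begin{lem}\label{l:sa}
Let $A\in L(\calH)$ be selfadjoint and let $\{0\}$ be of positive type with respect to $A$. Then there is a closed uniformly positive subspace $\calL$, invariant under all bounded operators commuting with $A$, such that $A$ maps $\calL^\gperp$ bijectively onto itself.
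\end{lem}

\begin{proof}
Take $\veps$ from Lemma \ref{l:eps} and put $c:=1/\veps>1$. Replacing $A$ by $c^2A$, we may assume that
\begin{equation}\label{e:c}
\|Ax\|\le c\|x\|\quad\Longrightarrow\quad\|x\|^2\le c\,[x,x].
\end{equation}
Define
$$
\calL:=\Big\{x\in\calH:\ \sup_{k\ge0}\|A^kx\|<\infty\Big\}.
$$
This linear manifold contains $\ker A$ and is invariant under all bounded operators commuting with $A$.

\medskip
{\bf 1.} \emph{For all $x\in\calH$ and $n\ge1$ we have}
\begin{equation}\label{e:max}
\max_{0\le k\le n}\|A^kx\|\le c\max\{\|x\|,\|A^nx\|\}.
\end{equation}
Let the maximum $M$ on the left be attained at $k$. We may assume $k<n$. Then $\|A^{k+1}x\|\le\|A^kx\|$, so \eqref{e:c} applies to $A^kx$. With $j:=\min\{k,n-k\}$ we get
$$
M^2\le c\,[A^kx,A^kx]=c\,[A^{k-j}x,A^{k+j}x]\le cM\max\{\|x\|,\|A^nx\|\},
$$
since both exponents $k\pm j$ lie in $[0,n]$ and one of them is $0$ or $n$.

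\medskip
{\bf 2.} \emph{$\calL$ is closed and uniformly positive.} Let $x\in\calL$ and $M:=\sup_k\|A^kx\|$. Whenever $\|A^kx\|\ge M/c$, the implication \eqref{e:c} applies to $A^kx$ and yields
$$
\|A^kx\|^2\le c\,[x,A^{2k}x]\le cM\|x\|.
$$
As $c>1$, the supremum of $\|A^kx\|$ over these $k$ is $M$. Hence $M\le c\|x\|$, and
$$
\calL=\{x\in\calH:\ \|A^kx\|\le c\|x\|\text{ for all }k\ge0\}.
$$
So $\calL$ is closed, and by \eqref{e:c} the inequality for $k=1$ gives uniform positivity.

\medskip
{\bf 3.} \emph{$A$ is bijective on $\calL^\gperp$.} Both $\calL$ and $\calL^\gperp$ are $A$-invariant, and $\calH$ is their direct sum. Since $\ker A\subset\calL$, it suffices to show that each $x\in\calL^\gperp$ belongs to $\ran A$. For $n\ge1$ put
$$
y_n:=\big(I+(A^n)^*A^n\big)^{-1}Jx,\qquad z_n:=JA^ny_n.
$$
Then $Jx=y_n+(A^n)^*A^ny_n$ and $J(A^n)^*=A^nJ$ imply
\begin{equation}\label{e:yz}
x=Jy_n+A^nz_n\qquad\text{and}\qquad[x,y_n]=\|y_n\|^2+\|z_n\|^2.
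\end{equation}
By the second identity, $\|y_n\|$ and $\|z_n\|=\|A^ny_n\|$ are at most $\|x\|$. By the first, $\|A^nz_n\|\le2\|x\|$. Applying \eqref{e:max} to $y_n$ and to $z_n$ we obtain
$$
\|A^ky_n\|\le c\|x\|\quad(0\le k\le n),\qquad\|A^{n-1}z_n\|\le2c\|x\|.
$$
Pass to a subsequence along which $y_n\to y$ and $A^{n-1}z_n\to w$ weakly. Then $\|A^ky\|\le c\|x\|$ for every $k$, so $y\in\calL$. Consequently
$$
\|y_n\|^2\le[x,y_n]\to[x,y]=0,
$$
and in the limit the first identity in \eqref{e:yz} becomes $x=Aw$.
\end{proof}

\begin{lem}\label{l:split}
Let the closed set $K\subset\C$ be of two-sided positive type with respect to $N$. Then there is a selfadjoint projection $P$, commuting with $N$, such that $P\calH$ is uniformly positive and $K\subset\rho(N|\ker P)$.
\end{lem}

\begin{proof}
For $\la\in K\cap\sigma(N)$, Lemma \ref{l:A} allows us to apply Lemma \ref{l:sa} to $A(\la)$. Let $P_\la$ be the selfadjoint projection onto the resulting subspace. If $B$ commutes with $A(\la)$, then so does $B^+$, and hence $B$ commutes with $P_\la$. Thus $P_\la$ commutes with $N$ and $N^+$, therefore with every $A(\mu)$, and therefore with every $P_\mu$.

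On $\ker P_\la$ the commuting operators $N^+-\ol\la$ and $N-\la$ have an invertible product, so $\la\in\rho(N|\ker P_\la)$. By compactness we can select $P_1,\dots,P_m$ among the $P_\la$ such that the open sets $\rho(N|\ker P_j)$ cover $K\cap\sigma(N)$. Put
$$
Q_j:=P_j\prod_{i<j}(I-P_i),\qquad P:=\sum_{j=1}^mQ_j=I-\prod_{j=1}^m(I-P_j).
$$
The $Q_j$ are selfadjoint projections with $Q_iQ_j=0$ for $i\ne j$ and $Q_j\calH\subset P_j\calH$. Hence there is a constant $C$ such that for $x\in P\calH$
$$
\|x\|^2\le m\sum_j\|Q_jx\|^2\le C\sum_j[Q_jx,Q_jx]=C\,[x,x].
$$
Finally, $N|\ker P$ is a direct summand of $N$ and of each $N|\ker P_j$. Its resolvent set therefore contains $\rho(N)$ and each $\rho(N|\ker P_j)$, and so it contains $K$.
\end{proof}

We shall use Fuglede's theorem \cite{f}: a bounded operator commuting with a normal operator in a Hilbert space commutes with its spectral measure. We also recall a second classical fact, see \cite[Corollary 0.13]{rr}.

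\begin{lem}[Rosenblum's Corollary]\label{l:ros}
Let $S$, $T$ and $X$ be bounded operators between Banach spaces with $SX=XT$. If $\sigma(S)\cap\sigma(T)=\varnothing$, then $X=0$.
\end{lem}

\begin{proof}
The functions $(S-\mu)^{-1}X$ and $X(T-\mu)^{-1}$ agree on $\rho(S)\cap\rho(T)$. Together they form an entire function vanishing at infinity, which is zero by Liouville's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We construct the spectral function on a closed set $K\subset\calS$, prove maximality, and then let $K$ vary.

\medskip
{\bf 1.} Choose $P$ as in Lemma \ref{l:split} and put $\calH_0:=P\calH$, $\calH_1:=\ker P$ and $N_j:=N|\calH_j$. Then
\begin{equation}\label{e:spec}
\sigma(N_0)\subset\sigma(N)\qquad\text{and}\qquad\sigma(N_1)\subset\sigma(N)\setminus K.
\end{equation}
As $P$ also commutes with $N^+$, the operator $N_0$ is normal in the Hilbert space $(\calH_0,\product)$. Let $F$ be its spectral measure, and define selfadjoint projections
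$$
E_K(\Delta):=F(\Delta)P,\qquad\Delta\in\frakB(K).
$$
Properties (S1), (S2) and (S6) are immediate. Properties (S4) and (S5) follow from those of $F$ and from \eqref{e:spec}, because
$$
E_K(\Delta)\calH=F(\Delta)\calH_0,\qquad(I-E_K(\Delta))\calH=F(\C\setminus\Delta)\calH_0\dotplus\calH_1.
$$
For (S3), let $B$ commute with $N$ and write it in blocks $B_{ij}:\calH_j\to\calH_i$, so that $N_iB_{ij}=B_{ij}N_j$. By Fuglede's theorem $B_{00}$ commutes with $F(\Delta)$. The spectrum of $N|F(\Delta)\calH_0$ lies in $K$ and is thus disjoint from $\sigma(N_1)$. So Lemma \ref{l:ros} gives $B_{10}F(\Delta)=0$ and $F(\Delta)B_{01}=0$. These three relations say that $B$ commutes with $E_K(\Delta)$.

\medskip
{\bf 2.} Let $\Delta\subset K$ be compact and let $\calM$ be a closed $N$-invariant subspace with $\sigma(N|\calM)\subset\Delta$. Denote by $\Delta_n$ the open $1/n$-neighborhood of $\Delta$. The projection $R_n:=I-F(\Delta_n)P$ commutes with $N$, and
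$$
\sigma(N|R_n\calH)\subset(\C\setminus\Delta_n)\cup\sigma(N_1)\subset\C\setminus\Delta.
$$
Hence $R_n|\calM=0$ by Lemma \ref{l:ros}. Since $R_n\to I-E_K(\Delta)$ strongly, we have $\calM\subset E_K(\Delta)\calH$. Together with (S4), this shows that $E_K(\Delta)\calH$ is the maximal spectral subspace of $N$ for $\Delta$.

\medskip
{\bf 3.} Let $K,K'\subset\calS$ be closed. For compact $\Delta\subset K\cap K'$ the selfadjoint projections $E_K(\Delta)$ and $E_{K'}(\Delta)$ have the same range by step 2, so they are equal. Thus, for each $x$, the finite positive Borel measures $[E_K(\cdot)x,x]$ and $[E_{K'}(\cdot)x,x]$ on $K\cap K'$ agree on compact sets. By regularity and polarization, $E_K=E_{K'}$ on $\frakB(K\cap K')$. The $E_K$ therefore combine to a single function $E$ on $\frakB(\calS)$. Each instance of (S1)--(S6) involves only subsets of one closed set $K\subset\calS$, so $E$ has all the required properties.
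\end{proof}

\section{Spectral sets of positive type}\label{s:sets}

By a \emph{spectral set} of $N$ we mean a relatively open and closed subset of $\sigma(N)$. The second main result of \cite{p} reads as follows.

\begin{thm}\label{t:sets}
Let $\sigma$ be a spectral set of $N$ which is of positive type with respect to $N$. Then its Riesz--Dunford projection $Q$ is selfadjoint and has uniformly positive range. In particular, $N|Q\calH$ is normal in the Hilbert space $(Q\calH,\product)$.
\end{thm}

The proof in \cite{p} works in the quotient space $\ell^\infty(\calH)/c_0(\calH)$. We deduce the theorem from a more general statement.

\begin{prop}\label{p:conn}
Let $\Omega\subset\C$ be open, connected and of positive type with respect to $N$. If $\Omega$ meets $\rho(N)$, then $\Omega$ is of two-sided positive type.
\end{prop}

\begin{proof}
We first note a quantitative form of \cite[Lemma 2.11(i)]{p}: if a normal operator $T$ satisfies \eqref{e:eps}, then
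\begin{equation}\label{e:dom}
\|T^+x\|\le C\|Tx\|\quad(x\in\calH),\qquad C:=\max\{\veps^{-1/2},\veps^{-1}\|T\|\}.
\end{equation}
Indeed, either $\veps\|T^+x\|<\|TT^+x\|=\|T^+Tx\|\le\|T\|\,\|Tx\|$, or \eqref{e:eps} applies to $T^+x$ and gives $\veps\|T^+x\|^2\le[T^+x,T^+x]=[Tx,Tx]\le\|Tx\|^2$.

Let $\Omega'$ be the set of all $\mu\in\Omega$ such that $\{\ol\mu\}$ is of positive type with respect to $N^+$. It contains $\Omega\cap\rho(N)$. It is open, because \eqref{e:eps} persists, with $\veps/2$ in place of $\veps$, under perturbations of $T$ of norm at most $\veps/2$.

To see that $\Omega'$ is closed in $\Omega$, let $\mu_n\in\Omega'$ converge to $\la\in\Omega$. For large $n$ the operator $T:=N-\mu_n$ satisfies \eqref{e:eps} and \eqref{e:dom} with constants $\veps$ and $C$ independent of $n$. As $\mu_n\in\Omega'$, an inequality of the form \eqref{e:dom} also holds with $T$ and $T^+$ interchanged, so $\ker T=\ker T^+$. This subspace is uniformly positive, and its orthogonal companion is $\ol{\ran T}$. Given $x\in\calH$, write $JTx=u+v$ with $u\in\ker T$ and $v\in\ol{\ran T}$. From $\veps\|u\|^2\le[u,u]=[JTx,u]$ we get $\|v\|\le(1+\veps^{-1})\|Tx\|$. Moreover,
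$$
|[Tx,Ty]|=|[T^+x,T^+y]|\le C\|T^+x\|\,\|Ty\|\qquad(y\in\calH),
$$
and approximating $v$ by vectors $Ty$ we find
$$
\|Tx\|^2=[Tx,JTx]=[Tx,v]\le C(1+\veps^{-1})\|T^+x\|\,\|Tx\|.
$$
Letting $n\to\infty$ gives $\|(N-\la)x\|\le C(1+\veps^{-1})\|(N^+-\ol\la)x\|$. Thus every approximate eigensequence for $N^+-\ol\la$ is one for $N-\la$, and $\la\in\Omega'$.

By connectedness $\Omega'=\Omega$. If $\la\in\Omega\cap\sigma(N)$, then at least one of $N-\la$ and $N^+-\ol\la$ has an approximate eigensequence. By \eqref{e:dom}, which applies to both operators, so does the other. Hence $\la\in\spp(N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sets}]
The set $\sigma\cup\rho(N)$ is open and of positive type. Each of its components meets $\rho(N)$, since a component contained in $\sigma$ would be both open and compact. By Proposition \ref{p:conn}, $\sigma$ is of two-sided positive type. Theorem \ref{t:main} and its proof provide a selfadjoint projection $E(\sigma)$ with uniformly positive range. It commutes with $N$ and, by (S4) and (S5), separates the spectrum into $\sigma$ and $\sigma(N)\setminus\sigma$. Therefore $E(\sigma)=Q$.
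\end{proof}

The condition $\Omega\cap\rho(N)\ne\varnothing$ in Proposition \ref{p:conn} cannot be omitted, because $\spos(N)$ and $\spp(N)$ may differ.

\begin{ex}\label{ex}
Let $\calH=\ell^2\oplus\ell^2\oplus\C$ with $J(x_1,x_2,t)=(x_2,x_1,t)$, and let $V$ be the unilateral shift in $\ell^2$. The operators
$$
N=\diag(V,I,0)\qquad\text{and}\qquad N^+=\diag(I,V^*,0)
$$
commute. We have $\|N(x_1,x_2,t)\|^2=\|x_1\|^2+\|x_2\|^2$, so $0\in\sap(N)$, and $[x,x]\to1$ along every approximate eigensequence for $N$. Thus $0\in\spos(N)$. However, for a unit vector $e\in\ker V^*$ the vector $(0,e,0)$ lies in $\ker N^+$ and is neutral. Hence $0\notin\spp(N)$.
\end{ex}

\section{Concluding remarks}

For a selfadjoint operator, a real interval of positive type is automatically of two-sided positive type. So sections \ref{s:type} and \ref{s:lsf} also give a short proof of the Krein space case of the theorem of Langer, Markus and Matsaev. Step 3 of Lemma \ref{l:sa} uses the invertibility of $J$, and we make no claim about the more general inner products admitted in \cite{lmm}. The corresponding results for negative type follow on replacing $\product$ by $-\product$.

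\begin{thebibliography}{99}

\bibitem{ae} S.\ Ansari and P.\ Enflo, Extremal vectors and invariant subspaces, Trans.\ Amer.\ Math.\ Soc.\ 350 (1998), 539--558.

\bibitem{adp} T.Ya.\ Azizov, M.\ Denisov and F.\ Philipp, Spectral functions of products of selfadjoint operators, arXiv:1107.1618.

\bibitem{f} B.\ Fuglede, A commutativity theorem for normal operators, Proc.\ Nat.\ Acad.\ Sci.\ U.S.A.\ 36 (1950), 35--40.

\bibitem{lmm} H.\ Langer, A.\ Markus and V.\ Matsaev, Locally definite operators in indefinite inner product spaces, Math.\ Ann.\ 308 (1997), 405--424.

\bibitem{le} H.\ Leinfelder, A geometric proof of the spectral theorem for unbounded self-adjoint operators, Math.\ Ann.\ 242 (1979), 85--96.

\bibitem{ls} B.A.\ Lengyel and M.H.\ Stone, Elementary proof of the spectral theorem, Ann.\ of Math.\ 37 (1936), 853--864.

\bibitem{lm} Yu.I.\ Lyubich and V.I.\ Matsaev, On operators with a separable spectrum, Mat.\ Sb.\ 56 (1962), 433--468.

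\bibitem{p} F.\ Philipp, Locally definite normal operators in Krein spaces, arXiv:1106.2579.

\bibitem{pst} F.\ Philipp, V.\ Strauss and C.\ Trunk, Local spectral theory for normal operators in Krein spaces, arXiv:1204.1479.

\bibitem{rr} H.\ Radjavi and P.\ Rosenthal, Invariant Subspaces, Springer, 1973.

\end{thebibliography}

\end{document}
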